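\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathcal R}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}

\title{R\'enyi and Tsallis entropies of a harmonic position-dependent mass
at arbitrary deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the R\'enyi and Tsallis entropies of the harmonic oscillator with
mass $m_0/(1+\tau x^2)^2$. For every order larger than $1/2$, in position and
in momentum representation, we prove asymptotic formulas with explicit
constants as the quantum number $n$ grows. They hold uniformly for all
$\tau>0$. At fixed $\tau$ the position entropies converge. The momentum R\'enyi
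entropy of order $\beta$ grows like $\log n$ for $\beta<2$ and like
$(\beta-1)^{-1}\log n$ for $\beta>2$, where a narrow peak at zero momentum takes
over. The Shannon uncertainty sum exceeds that of the ordinary oscillator by an
explicit function of one variable, which rises from $0$ to exactly two bits.
For each fixed $n$ we also obtain the entropies to first order in $\tau$. This
corrects a recently proposed formula for all $n\ge2$.
\end{abstract}

\section{Introduction}

The entropies of R\'enyi \cite{Renyi} and Tsallis \cite{Tsallis} measure the
spreading of a quantum state through the powers of its probability density.
Low orders probe the tails and high orders probe the peaks. They obey sharp
uncertainty relations \cite{Beckner,BB}. For the ordinary oscillator, their
behavior at large quantum number was found by Aptekarev, Dehesa,
S\'anchez-Moreno and Tulyakov \cite{ADST}. In that case the momentum density is
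a rescaled copy of the position density.

This symmetry is lost for a position-dependent mass (PDM) \cite{vonRoos}, and
the momentum representation becomes the difficult one. For the Darboux III
oscillator, the position entropies of integer order are known exactly, while the
momentum entropies have been studied numerically and through an approximate
density \cite{Darboux}. The oscillator with mass $m_0/(1+\tau x^2)^2$ is solved
by Gegenbauer polynomials \cite{Takou}. The same polynomials describe the
minimal-length oscillator, whose Shannon entropies were examined in
\cite{Pedram} for a different pair of conjugate variables.

Addo, Sabi-Takou, Adjei and Lawson \cite{ASAL} recently considered the R\'enyi
and Tsallis entropies of this Gegenbauer model. In position representation they
give a leading term as $\tau\to0$ at fixed $n$. We shall see that it is valid
only for $n=0,1$. Their momentum formula retains a free summation index, and it
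assigns to an integral of the $2\alpha$-th power of a Bessel function a value
independent of $\alpha$, so we do not rely on it. To our knowledge, no formula
has been established for the momentum entropies of general order of this system
at nonzero deformation.

In this work we determine the entropies of all orders larger than $1/2$, which
is the whole range entering the uncertainty relations. Our main results are
\eqref{X1}--\eqref{X3} and \eqref{Y1}--\eqref{Y3}. They hold as $n\to\infty$
with no restriction on $\tau$, which may be fixed or may vary with $n$ in any
way. They therefore cover the ordinary oscillator, the oscillator with fixed
deformation, and every crossover between the two. The remaining regime, fixed $n$
and small $\tau$, is treated in \eqref{weak} and \eqref{weakp}.

Several ingredients have a history. Replacing a fast oscillation by its mean is
the method of \cite{ABD}, which treats norms and entropies of orthogonal
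polynomials with a fixed weight. Entropies for Jacobi weights varying with the
degree were studied in \cite{BDMS}, large parameters at fixed degree in
\cite{TTD}, and uniform pointwise bounds in \cite{CCM}. Our position results at
fixed $\tau$ are of this classical type. Semiclassical Shannon entropies for
constant mass appear in \cite{SR,DMS}. The new points are the uniformity of the
entropies in $\tau$ and the control of the Fourier transform, including its peak
at zero momentum.

Section \ref{sec2} describes the system and gives uniform approximations of its
wavefunctions. Section \ref{sec3} presents the entropies in the two
representations, followed by the uncertainty relations. We conclude in Section
\ref{sec4}. The proofs are in Appendices A--E.

\section{Harmonic position-dependent mass}\label{sec2}

We first recall the eigenfunctions and put them in scaled form. We then compare
them with the densities of the classical motion. Throughout, $\hbar=1$.

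\subsection{Spectrum and probability densities}

With the ordering used in \cite{Takou,ASAL}, the Hamiltonian is
\begin{equation}\label{H}
\hat H=-\frac1{2m_0}\Big(\sqrt{1+\tau x^2}\,\frac{d}{dx}\sqrt{1+\tau x^2}\Big)^2
+\frac12m_0\omega^2x^2,\qquad \tau>0 .
\end{equation}
Put $\varepsilon=\tau/(m_0\omega)$,
$\lambda=\frac12+\frac12\sqrt{1+4/\varepsilon^2}>1$ and $\tan\theta=\sqrt\tau\,x$.
The normalized eigenfunctions are $\phi_n(x)=\tau^{1/4}\cos\theta\,u(\theta)$, with
\begin{equation}\label{u}
u(\theta)=N_n\cos^\lambda\theta\;C_n^{(\lambda)}(\sin\theta),\qquad
N_n^2=\frac{2^{2\lambda-1}\,n!\,(n+\lambda)\Gamma(\lambda)^2}{\pi\,\Gamma(n+2\lambda)} .
\end{equation}
We use the parameters
\begin{equation}
M=n+\lambda,\quad \nu=\lambda-\tfrac12,\quad c=\frac\nu M,\quad b=\sqrt{1-c^2},
\quad \Omega=Mb^2=(1+c)\big(n+\tfrac12\big).
\end{equation}
The energies are $E_n=\frac{\tau}{2m_0}(M^2-\nu^2+\frac14)$, and
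\begin{equation}\label{ode}
u''+\big[M^2-(\nu^2-\tfrac14)\sec^2\theta\big]u=0 .
\end{equation}
The number $c\in(0,1)$ measures how strongly the state feels the deformation.
It tends to $1$ when $\tau\to0$ at fixed $n$, and to $0$ when $n\to\infty$ at
fixed $\tau$.

Let $\rho_n=\phi_n^2$ and $\gamma_n=|\hat\phi_n|^2$, where
$\hat\phi_n(p)=(2\pi)^{-1/2}\int e^{-ipx}\phi_n\,dx$. In the variables
$X=\sqrt\tau\,x/b$ and $Y=p/(\sqrt\tau Mb)$ we have $xp=\Omega XY$. By parity,
the normalized wavefunctions are, up to a constant phase,
\begin{equation}\label{FG}
F(X)=\sqrt b\,\cos\theta\,u(\theta),\qquad
G(Y)=\sqrt{\frac{2\Omega}{\pi}}\int_0^\infty F(X)\cos\Big(\Omega XY-\frac{n\pi}2\Big)dX ,
\end{equation}
with $\tan\theta=bX$. Both $F^2$ and $G^2$ are even.

\subsection{Semiclassical form of the densities}

A quarter of the classical orbit is the curve
$Y=P=\sqrt{1-c^2X^2}/(1+b^2X^2)$, $0\le X<1/c$. We parametrize it by
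$z\in[0,\infty)$:
\begin{equation}\label{orbit}
h=\sqrt{1+c^2z^2},\qquad X=\frac zh,\qquad P=\frac h{1+z^2},\qquad
\frac{dX}{dz}=\frac1{h^3},\qquad \frac{dP}{dz}=-\frac{z(h^2+b^2)}{h(1+z^2)^2}.
\end{equation}
The classical position and momentum densities are
\begin{equation}\label{rg}
r=\frac{h^3}{\pi(1+z^2)},\qquad g=\frac{h(1+z^2)}{\pi z(h^2+b^2)},\qquad
r\,dX=g\,|dP|=d\sigma:=\frac{dz}{\pi(1+z^2)} .
\end{equation}
Define the phase $\Phi$, a local large parameter $\mu$, and a cutoff $z_*$ by
\begin{equation}
\Phi=\Omega\int_0^XP\,dX,\qquad \mu=\frac{\Omega z^3}{h^2(1+z^2)^2},\qquad
z_*h_*^2=\Omega .
\end{equation}
A subscript $*$ or $0$ on $h,X,P,r,g,\mu$ denotes the value at $z_*$ or $z_0$.
We write $f\lesssim f'$ for $f\le Cf'$, and $f\asymp f'$ when both directions
hold. These constants, and those in $O(\cdot)$, are independent of $n$ and
$\lambda$ unless stated otherwise. They may depend on the entropic order.

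For all $n$ above an absolute constant and all $\lambda>1$, Appendices A and B
prove that
\begin{align}
F(X)&=\sqrt{2r}\,\Big[\cos\Big(\Phi-\frac{n\pi}2\Big)
 +O\Big(\frac1n+\frac{zh^2}\Omega\Big)\Big], &&0\le z\le z_*,\label{F1}\\
G(P)&=\sqrt{2g}\,\Big[\cos\Big(\Phi-\Omega XP-\frac\pi4\Big)+O(\mu^{-1/3})\Big],
 &&\Omega^{-1/3}\le z\le z_*/4,\label{G1}\\
G(P)^2&\lesssim g, &&0<z<\infty,\label{G2}\\
|G(Y)|&\lesssim\frac{\Omega^{1/6}}{1+\Omega^{2/3}|Y-1|}+\frac{\Omega^{-1/3}}Y,
 &&Y\ge P(\Omega^{-1/3}).\label{G3}
\end{align}

\section{R\'enyi and Tsallis entropies and uncertainty relations}\label{sec3}

For a density $\rho$ and an order $\alpha\neq1$, set
\begin{equation}\label{def}
\W^{(\alpha)}[\rho]=\int_{\mathbb R}\rho^\alpha,\qquad
\R^{(\alpha)}=\frac{\log\W^{(\alpha)}}{1-\alpha},\qquad
\mathcal T^{(\alpha)}=\frac{\W^{(\alpha)}-1}{1-\alpha}.
\end{equation}
Both entropies tend to the Shannon entropy $\mathcal S$ as $\alpha\to1$, and
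both are determined by the entropic moment $\W^{(\alpha)}$. With
$\XX_\alpha=\int_{\mathbb R}|F|^{2\alpha}dX$ and
$\YY_\beta=\int_{\mathbb R}|G|^{2\beta}dY$,
\begin{equation}\label{scale}
\W^{(\alpha)}[\rho_n]=(b/\sqrt\tau)^{1-\alpha}\XX_\alpha,\qquad
\W^{(\beta)}[\gamma_n]=(\sqrt\tau Mb)^{1-\beta}\YY_\beta .
\end{equation}
Two constants will recur. With $\Ai$ the Airy function, they are
\begin{equation}
k_\alpha=\frac1\pi\int_0^\pi(2\cos^2t)^\alpha dt
=\frac{2^\alpha\Gamma(\alpha+\frac12)}{\sqrt\pi\,\Gamma(\alpha+1)},\qquad
\mathcal A_\alpha=\int_{\mathbb R}|\Ai(y)|^{2\alpha}dy\quad(\alpha>2).
\end{equation}
We write $B$ for the Beta function. The orders are always fixed and larger than
$1/2$.

\subsection{Entropies in position representation}

As $n\to\infty$, \emph{uniformly in $\tau>0$}, the following hold (Appendix C).
\begin{itemize}
\item For $1/2<\alpha<2$,
\begin{equation}\label{X1}
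\XX_\alpha\sim\frac{k_\alpha}{\pi^\alpha}\,B\Big(\frac12,1-\frac\alpha2\Big)\,
{}_2F_1\Big(\frac{3(1-\alpha)}2,\frac12;\frac{3-\alpha}2;b^2\Big).
\end{equation}
\item For $\alpha=2$,
\begin{equation}\label{X2}
\XX_2\sim\frac3{4\pi}+\frac{c^3\log n}{\pi^2}.
\end{equation}
\item For $\alpha>2$,
\begin{equation}\label{X3}
\XX_\alpha\sim\frac{k_\alpha}{\pi^\alpha}B\Big(\frac12,\alpha-\frac12\Big)
+2^{(2\alpha+2)/3}\mathcal A_\alpha\,c^{2\alpha-1}(c\Omega)^{(\alpha-2)/3}.
\end{equation}
\item The Shannon entropy is
\begin{equation}\label{SX}
\mathcal S[\rho_n]=\log\frac{8\pi b}{e\sqrt\tau\,(1+c)^3}+o(1).
\end{equation}
\end{itemize}
At fixed $\tau$ the three cases merge. For every $\alpha>1/2$,
\begin{equation}\label{sat}
\lim_{n\to\infty}\W^{(\alpha)}[\rho_n]
=\tau^{(\alpha-1)/2}\,k_\alpha\pi^{-\alpha}B\big(\tfrac12,\alpha-\tfrac12\big),
\end{equation}
so the R\'enyi and Tsallis entropies have finite limits independent of $\omega$.
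At $c=1$ we recover Theorem 2.1 of \cite{ADST} for $1/2<\alpha<2$, and its growth
rates for $\alpha\ge2$.\footnote{For $\alpha\ge2$ the prefactors printed in the
arXiv version of \cite{ADST} differ from ours by powers of $2$. Integrating the
Airy approximation stated there gives the constant in \eqref{X3}.}

We turn to weak deformation at fixed $n$. Let $\psi_n(\xi)$ be the normalized
Hermite function, and let
$\langle\xi^2\rangle_{n,\alpha}=\int\xi^2|\psi_n|^{2\alpha}/\int|\psi_n|^{2\alpha}$.
As $\varepsilon\to0$, Appendix E gives
\begin{align}
\W^{(\alpha)}[\rho_n]&=(m_0\omega)^{(\alpha-1)/2}\,\W^{(\alpha)}[\psi_n^2]\,
\Big[1+\varepsilon\,d_{n,\alpha}+O\big(\varepsilon^{\min(2,2\alpha)}\big)\Big],
\label{weak}\\
d_{n,\alpha}&=\tfrac18\big[(3\alpha-1)(2n+1)-2(5\alpha-3)\langle\xi^2\rangle_{n,\alpha}\big].
\nonumber
\end{align}
Here the remainder depends on $n$. The R\'enyi entropy is shifted by
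$\varepsilon d_{n,\alpha}/(1-\alpha)$. This shift equals
$3\varepsilon(1-\alpha)/(8\alpha)$ for $n=0$ and
$\varepsilon(3+\alpha)/(8\alpha)$ for $n=1$.

The formula of \cite{ASAL} replaces $C_n^{(\lambda)}(y)$ by its leading
monomial. However, the integral concentrates on $y\asymp\lambda^{-1/2}$, where
all the monomials are comparable. After restoring the normalizing factor
$\tau^{1/4}$, that formula agrees with the leading term of \eqref{weak} for
$n=0,1$. For $n\ge2$ it gives the total probability $2^{-n}\binom{2n}n>1$ at
$\alpha=1$.

\subsection{Entropies in momentum representation}

Let $j\in\{0,1\}$ be the parity of $n$. For $\beta>2$ define
\begin{equation}\label{J}
\mathcal J_{\nu,j}(q)=\sqrt{\frac2\pi}\int_0^\infty\frac{J_\nu(t)}{\sqrt t}
\cos\Big(\frac qt-\frac{j\pi}2\Big)dt,\qquad
D_\beta(\nu,j)=2\nu^{\beta-2}\int_0^\infty|\mathcal J_{\nu,j}(q)|^{2\beta}dq ,
\end{equation}
where $J_\nu$ is the Bessel function. As $n\to\infty$, \emph{uniformly in
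$\tau>0$}, the following hold (Appendices C and D).
\begin{itemize}
\item For $1/2<\beta<2$,
\begin{equation}\label{Y1}
\YY_\beta\sim\frac{2k_\beta}{\pi^\beta}\int_0^{\pi/2}
\bigg[\frac{\sqrt{1-b^2\sin^2t}}{\sin t\,(1+b^2\cos2t)}\bigg]^{\beta-1}dt .
\end{equation}
\item For $\beta=2$,
\begin{equation}\label{Y2}
\YY_2=\frac{\log(n/c^3)}{\pi^2(1+b^2)}+O(1).
\end{equation}
\item For $\beta>2$,
\begin{equation}\label{Y3}
\YY_\beta\sim2\mathcal A_\beta\Big(\frac2{1+b^2}\Big)^{(2\beta-1)/3}\Omega^{(\beta-2)/3}
+D_\beta(\nu,j)\,c^{2-\beta}.
\end{equation}
The function $D_\beta(\cdot,j)$ is finite, positive and continuous on
$[1/2,\infty)$, and
\begin{equation}\label{Dinf}
\lim_{\nu\to\infty}D_\beta(\nu,j)=D_\beta(\infty):=\frac{2k_\beta}{\pi^\beta}
\int_0^\infty\bigg(\frac{t\sqrt{1+t^2}}{2+t^2}\bigg)^{\beta-1}\frac{dt}{t^2}.
\end{equation}
\item The Shannon entropy is
\begin{equation}\label{SY}
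\mathcal S[\gamma_n]=\log\frac{\pi\sqrt\tau Mb\,(c+\sqrt{2-c^2})^2}{2e(1+c)}+o(1).
\end{equation}
\end{itemize}
The first term of \eqref{Y3} comes from the largest classical momenta. The second
comes from $p$ near $0$, that is, from the distant region where the mass is
small. It has no counterpart at constant mass, and it dominates when
$n\gg\lambda^{3/2}$.

In particular, at fixed $\tau$,
\begin{equation}\label{fixed}
\R^{(\beta)}[\gamma_n]=\frac12\log\tau+o(1)+
\begin{cases}
\log n+\dfrac{\log\big[k_\beta\pi^{-\beta}B(\frac12,1-\frac\beta2)\big]}{1-\beta},
 &\frac12<\beta<2,\ \beta\neq1,\\[3mm]
\log\dfrac{\pi^2n}{2\log n},&\beta=2,\\[3mm]
\dfrac1{\beta-1}\log\dfrac{n}{2\int_0^\infty|\mathcal J_{\nu,j}|^{2\beta}dq},&\beta>2 .
\end{cases}
\end{equation}
For $\beta>2$ the Tsallis entropy thus approaches its upper bound $1/(\beta-1)$
at the rate $1/n$, whatever the order. For the ordinary oscillator the
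coefficient of $\log n$ is $1/2$ when $\beta<2$ and $(\beta+1)/(6\beta-6)$ when
$\beta>2$. At high excitation, the deformation therefore raises the momentum
R\'enyi entropy for $\beta<5$ and lowers it for $\beta>5$.

At fixed $n$ and $\varepsilon\to0$, the first correction is the same as in
position representation (Appendix E):
\begin{equation}\label{weakp}
\W^{(\beta)}[\gamma_n]=(m_0\omega)^{(1-\beta)/2}\,\W^{(\beta)}[\psi_n^2]\,
\Big[1+\varepsilon\,d_{n,\beta}+O\big(\varepsilon^{\min(2,2\beta)}\big)\Big].
\end{equation}

\subsection{Entropic uncertainty relations}

Let $1/\alpha+1/\beta=2$. The uncertainty relations \cite{Beckner,BB} state that
\begin{align}
\Delta_{\R}&=\R^{(\alpha)}[\rho_n]+\R^{(\beta)}[\gamma_n]
-\log\Big(\pi\,\alpha^{\frac1{2\alpha-2}}\beta^{\frac1{2\beta-2}}\Big)\ge0,\\
\Delta_{\mathcal T}&=\Big(\frac\alpha\pi\Big)^{\frac1{4\alpha}}\W^{(\alpha)}[\rho_n]^{\frac1{2\alpha}}
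-\Big(\frac\beta\pi\Big)^{\frac1{4\beta}}\W^{(\beta)}[\gamma_n]^{\frac1{2\beta}}\ge0
\qquad(\tfrac12<\alpha<1).
\end{align}
By \eqref{scale}, the R\'enyi sum equals
$\log\Omega+\frac{\log\XX_\alpha}{1-\alpha}+\frac{\log\YY_\beta}{1-\beta}$.
The preceding formulas give it up to a uniform $o(1)$ for every conjugate pair.
We record three consequences.
\begin{itemize}
\item Adding \eqref{SX} and \eqref{SY} gives, uniformly in $\tau$,
\begin{equation}\label{sum}
\mathcal S[\rho_n]+\mathcal S[\gamma_n]
=\log\frac{\pi^2(2n+1)}{e^2}+\log\frac{2\,(c+\sqrt{2-c^2})^2}{(1+c)^3}+o(1).
\end{equation}
The first term is the asymptotic value for the ordinary oscillator. The second has
derivative at most $2/(1+c)-3/(1+c)<0$, so it decreases strictly from $\log4$ at
$c=0$ to $0$ at $c=1$. Any fixed deformation, however small, eventually adds two
bits to the sum.
\item At fixed $\tau$, \eqref{sat} and \eqref{fixed} give
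\begin{equation}
\Delta_{\R}=O(1)+
\begin{cases}
\log n,&\alpha>2/3,\\
\log n-\log\log n,&\alpha=2/3,\\
\frac{2\alpha-1}{1-\alpha}\log n,&1/2<\alpha<2/3 .
\end{cases}
\end{equation}
The last coefficient vanishes as $\alpha\to1/2$. For the ordinary oscillator it
is $1/(3-3\alpha)$, which tends to $2/3$.
\item At fixed $\tau$ and $1/2<\alpha<1$ we have $\W^{(\beta)}[\gamma_n]\to0$.
Hence $\Delta_{\mathcal T}$ has a finite positive limit, given by \eqref{sat}.
For the ordinary oscillator it diverges like $n^{(1-\alpha)/(4\alpha)}$.
\end{itemize}

\section{Conclusion}\label{sec4}

We have obtained the R\'enyi, Tsallis and Shannon entropies of the highly
excited states of a harmonic PDM in both representations, uniformly in the
deformation. For each fixed state we have also obtained the first correction to
the R\'enyi and Tsallis entropies. The limits $\tau\to0$ and $n\to\infty$ do not
commute. For orders below $2$ the scaled entropies cross over when
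$n\asymp\lambda$. Momentum entropies of order above $2$ have a second crossover at
$n\asymp\lambda^{3/2}$, beyond which the peak at $p=0$ controls them. We have not
treated orders at most $1/2$, nor have we sought rates for the $o(1)$ terms.

\section*{Appendix A: Proof of equation \eqref{F1}}

Put $\Lambda=c\Omega$. For $n\ge1$ we have
$\Lambda\ge\nu(n+\frac12)/(\nu+n+\frac12)\ge3/8$. Since
$cz_*(1+c^2z_*^2)=\Lambda$, it follows that
\begin{equation}\label{star}
h_*\asymp cz_*\asymp\Lambda^{1/3},\qquad z_*\gtrsim\Omega^{1/3},\qquad
r_*\asymp c^3z_*,\qquad \eta:=1-cX_*\asymp h_*^{-2}.
\end{equation}

\paragraph{Oscillatory region.}
We use the Liouville--Green transformation \cite{Olver}. Let
$Q=M^2-\nu^2\sec^2\theta=M^2b^2/h^2$, so that $d\Phi=\sqrt Q\,d\theta$. Write
$u=\sqrt{2M/\pi}\,Q^{-1/4}w$, which means $F=\sqrt{2r}\,w$. Equation \eqref{ode}
becomes $w_{\Phi\Phi}+(1+\delta)w=0$, where
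\[
\delta=\frac{\sec^2\theta}{4Q}+\frac{5Q'^2}{16Q^3}-\frac{Q''}{4Q^2}
=\frac{\sec^2\theta}{Q^3}\Big[\frac{Q^2}4+\frac54\nu^4\tan^2\theta\sec^2\theta
+\frac{\nu^2}2(1+3\tan^2\theta)Q\Big].
\]
In the allowed region $\nu^2\sec^2\theta\le M^2$, $\nu^2\tan^2\theta\le M^2b^2$
and $Q\le M^2b^2$. The bracket is thus at most $3M^4b^2$, and
$0\le\delta\,d\Phi\le3h^2dz/\Omega$.

The function $A=(w-iw_\Phi)e^{-i(\Phi-n\pi/2)}$ satisfies
$|A_\Phi|\le\delta|A|$. To find $A(0)$, put $x_\pm=(M\pm\nu)/2\ge n/2$. From
\eqref{u} and the duplication formula,
\[
u(0)^2=\frac M\pi\prod_\pm\frac{\Gamma(x_\pm+\frac14)}{\Gamma(x_\pm+\frac34)}
\quad(n\text{ even}),\qquad
u'(0)^2=\frac{4M}\pi\prod_\pm\frac{\Gamma(x_\pm+\frac34)}{\Gamma(x_\pm+\frac14)}
\quad(n\text{ odd}),
\]
and the sign of $u(0)$ or $u'(0)$ is $(-1)^{\lfloor n/2\rfloor}$. As
$x_+x_-=M^2b^2/4$, Stirling's formula gives $A(0)=1+O(1/n)$. By Gronwall's
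inequality, for $z\le z_*$,
\begin{equation}\label{amp}
F=\sqrt{2r}\operatorname{Re}\big[Ae^{i(\Phi-n\pi/2)}\big],\qquad |A|\lesssim1,
\qquad\int_0^z|dA|\lesssim zh^2/\Omega .
\end{equation}
This proves \eqref{F1}.

\paragraph{Tail.}
Set $bX=\sinh s$ and $v=u/\sqrt{\cos\theta}$. Then
$F=\sqrt b\,v\cosh^{-3/2}s$ and
\begin{equation}\label{U}
v_{ss}=Uv,\qquad U=\nu^2-\frac{M^2-\frac14}{\cosh^2s}
=\frac{M^2b^2(c^2X^2-1)+\frac14}{1+b^2X^2}.
\end{equation}
On the layer $|cX-1|\le\eta$ we have $cX\asymp1$ and $\cosh s\asymp1/c$. Its
length in $s$ is therefore $\asymp\ell:=b\eta$. On it
$\ell^2|U|\lesssim\Lambda^2\eta^3+1\lesssim1$, and at its right end
$\ell^2U\gtrsim1$.

In the allowed region $v=\sqrt{2/(\pi b)}\,(1+z^2)^{1/4}w$. At $z_*$ we have
$z\,d\Phi/dz\le1$ and $z\,ds/dz\asymp\ell$. Hence
$|v|+\ell|v_s|\lesssim\sqrt{z_*/b}$ there, and by Gronwall's inequality on the
whole layer. Beyond the layer $U\gtrsim\ell^{-2}$, because $U$ increases, and
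$v\to0$ at infinity. By the maximum principle $|v|$ decreases there, and
$|v|\lesssim\sqrt{z_*/b}\,e^{-C'(s-s_*)/\ell}$ with an absolute $C'>0$, where
$bX_*=\sinh s_*$. Returning to $F$, we obtain
\begin{equation}\label{tail}
\sup_{X\ge X_*}|F|+\int_{X_*}^\infty|F'|\,dX\lesssim\sqrt{r_*},\qquad
\int_{X_*}^\infty|F|\,dX\lesssim\sqrt{r_*}\,\frac\eta c
\asymp\frac{\sqrt{r_*}}{\Omega P_*}.
\end{equation}

\paragraph{Turning point.}
Suppose $\Lambda\to\infty$. Put $\zeta=(2\Lambda^2)^{-1/3}$ and
$s=\operatorname{arcosh}(1/c)+b\zeta y$. Locally uniformly in $y$, we have
$cX=1+\zeta y+O(\zeta^2)$ and $b^2\zeta^2U\to y$. By the bounds above, every
subsequence of $F/(c\Lambda^{1/6})$ has a further subsequence that converges
locally uniformly to a solution of Airy's equation. The limit decays as
$y\to+\infty$, so it is a multiple of $\Ai$.

For $y<0$ we have $zh^2/\Omega\to\frac12|y|^{-3/2}$ and
$2r\sim2^{2/3}c^2\Lambda^{1/3}/(\pi\sqrt{|y|})$. The amplitude of $\Ai$ as
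$y\to-\infty$ is $\pi^{-1/2}|y|^{-1/4}$. Comparison with \eqref{F1} fixes the
multiple up to sign:
\begin{equation}\label{FAi}
F^2=2^{2/3}c^2\Lambda^{1/3}\big[\Ai(y)^2+o(1)\big].
\end{equation}

\section*{Appendix B: Proof of equations \eqref{G1}--\eqref{G3}}

Let $Y\ge0$ and $K_\pm(z)=\sqrt{r/\Omega}\,/\,|P\pm Y|$. Insert \eqref{amp} in
\eqref{FG}. Bound the part $X\ge X_*$ by \eqref{tail}, either directly or after
one integration by parts. This gives
\begin{equation}\label{split}
G(Y)=\operatorname{Re}\big[I_-+(-1)^nI_+\big]+O\big(K_+(z_*)\big),\qquad
I_\pm=\sqrt{\frac\Omega\pi}\int_0^{X_*}A\sqrt r\,e^{i(\Phi\pm\Omega XY)}dX .
\end{equation}
Since $1+z^2=(h^2-b^2)/c^2$, the function $K_\pm^2$ is rational in $h$, of
bounded degree. It therefore has boundedly many intervals of monotonicity, and $A$
has bounded variation by \eqref{amp}. Integration by parts yields the following
rule.
\begin{quote}
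(R) An interval on which $P\pm Y\neq0$ contributes $O(\sup K_\pm)$ to $I_\pm$.
The same holds after inserting a bounded cutoff of bounded variation.
\end{quote}
We also need four elementary facts. From \eqref{orbit} and \eqref{rg},
\begin{equation}\label{facts}
\frac r{\Omega P^2}=\frac{h(1+z^2)}{\pi\Omega},\qquad
g\asymp\frac{1+z^2}{zh},\qquad
\frac g\mu\asymp\frac{h(1+z^2)}{\Omega\min(1,z^4)} .
\end{equation}
Next, $dr/dz$ has the sign of $3c^2-2+c^2z^2$, so on any interval $r$ is largest
at an endpoint. Third, $-d\log P/d\log z\ge z^2/(1+z^2)$. For $Y=P(z_0)$ this
implies
\begin{equation}\label{sep}
|P-Y|\gtrsim(P+Y)\min\{1,\max(z,z_0)^2\}\qquad\text{if } z\notin(z_0/2,2z_0).
\end{equation}
Finally, $\mu\asymp\Omega z^3$ for $z\le1$ and $\mu\asymp\Omega/(zh^2)$ for
$z\ge1$. In particular $\mu\gtrsim1$ on $[\Omega^{-1/3},z_*]$.

\paragraph{Bulk.}
Let $Y=P(z_0)$ with $\Omega^{-1/3}\le z_0\le z_*/4$. By \eqref{facts} and
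\eqref{sep}, we have $K_+^2\lesssim g_0/\mu_0$ on $[0,2z_0]$ and
$K_-^2\lesssim g_0/\mu_0$ on $[0,z_0/2]$. On $[2z_0,z_*]$ we use $r\asymp r_0$
where $z\le1$, and $r\le\max(r_0,r_*)$ elsewhere. This gives
\[
K_\pm^2\lesssim\frac r{\Omega Y^2\min(1,z^4)}\lesssim\frac{g_0}{\mu_0}+\frac{r_*}{\Omega Y^2}.
\]
Because $h/z$ decreases and $\Omega=z_*h_*^2$,
\[
\frac{r_*}{\Omega Y^2g_0}\asymp\frac{h_*z_0(1+z_0^2)}{h_0z_*(1+z_*^2)}
\le\frac{1+z_0^2}{1+z_*^2},\qquad
\mu_0\le\frac{z_*^3z_0}{(1+z_0^2)^2}\le\Big(\frac{1+z_*^2}{1+z_0^2}\Big)^{3/2}.
\]
So all the bounds just obtained are $O(g_0\mu_0^{-2/3})$.

Fix a smooth function $\chi(t)$ supported in $[1/4,4]$ and equal to $1$ on
$[1/2,2]$, and set $z=z_0t$. By (R), we may drop $I_+$ and the remainder in
\eqref{split}, and insert $\chi$ in $I_-$, at a cost $O(\sqrt{g_0}\,\mu_0^{-1/3})$.
On the support of $\chi$ we have $A=1+O(1/\mu_0)$, and the integral of the
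modulus of the integrand is $O(\sqrt{g_0\mu_0})$. Replacing $A$ by $1$ thus costs
$O(\sqrt{g_0}\,\mu_0^{-1/2})$.

Write the phase as $\Phi-\Omega XY=\text{const}+\mu_0\varphi(t)$. Then
\[
\varphi'(t)=\frac\Omega{\mu_0}X_t(t)\int_1^tP_t,\qquad
\Omega X_t(1)P_t(1)=-\mu_0(1+b^2/h_0^2).
\]
Divided by their values at $t=1$, the functions $X_t$, $P_t$ and $\sqrt r$ are
products of fixed powers of $t$ and of factors $(1+at^2)/(1+a)$ with $a\ge0$. On
$[1/4,4]$ these factors are bounded below and bounded in $C^4$, uniformly in $a$.
Hence $\varphi$ is bounded in $C^4$ and $\varphi'(t)/(1-t)\asymp1$.

Under these conditions the stationary phase theorem \cite[Theorem 7.7.5]{Hor}
states that, for compactly supported $f$,
\[
\int fe^{i\mu_0\varphi}dt=f(1)\sqrt{\frac{2\pi}{\mu_0|\varphi''(1)|}}\,
e^{i\mu_0\varphi(1)-i\pi/4}+O\big(\|f\|_{C^2}/\mu_0\big).
\]
Since $g=r/|dP/dX|$, this gives \eqref{G1}, and also \eqref{G2} in the bulk.

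\paragraph{Center.}
Let $z_0\ge z_*/4$. On $[0,z_*/8]$, \eqref{facts} and \eqref{sep} give
$K_\pm^2\lesssim z_*/h_*$. The same bound holds for $K_+(z_*)^2$. On
$[z_*/8,z_*]$ the integral of the modulus of the integrand is
$\asymp\sqrt{\Omega r_*}\,z_*/h_*^3\asymp\sqrt{z_*/h_*}$. Therefore
$G^2\lesssim z_*/h_*\lesssim g_0$.

\paragraph{Edge.}
Let $Y\ge P(\Omega^{-1/3})$ and $L\ge2$. For $z\ge L\Omega^{-1/3}$ we have
$Y-P\gtrsim Y\min(1,z^2)$. By \eqref{star}, $r/\Omega\lesssim\Omega^{-2/3}$ on
$[0,z_*]$, while $r\asymp1$ for $z\le1$. Thus
\begin{equation}\label{edge}
K_+\lesssim\Omega^{-1/3}/Y\ \text{ on }[0,z_*],\qquad
K_-\lesssim\Omega^{1/6}L^{-2}+\Omega^{-1/3}\ \text{ on }[L\Omega^{-1/3},z_*].
\end{equation}
Take $L=2$ and bound the remaining interval trivially. This gives
$|G|\lesssim\Omega^{1/6}$, which completes \eqref{G2} because $g\asymp1/z$ near
$0$. For $Y>1$, treating $z\le1$ and $z\ge1$ separately gives
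$K_-\lesssim\Omega^{-1/2}/(Y-1)+\Omega^{-1/3}/Y$. Together with (R), these bounds
prove \eqref{G3}.

Now put $\kappa=(1+b^2)/2$, so that $P=1-\kappa X^2+O(X^4)$. Fix $y$ and let
$Y=1+\kappa^{1/3}\Omega^{-2/3}y$. The bounds \eqref{edge} still hold for $L$ large
in terms of $y$. On $z\le L\Omega^{-1/3}$, with $t=(\kappa\Omega)^{1/3}X$, we have
$A\sqrt r\to\pi^{-1/2}$ and $\Phi-\Omega XY=-t^3/3-yt+o(1)$. Letting $n\to\infty$
and then $L\to\infty$, we find
\begin{equation}\label{GAi}
G(Y)=\Omega^{1/6}\kappa^{-1/3}\big[\Ai(y)+o(1)\big].
\end{equation}

\section*{Appendix C: Proof of equations \eqref{X1}--\eqref{SX}, \eqref{Y1},
\eqref{Y2} and \eqref{SY}}

To prove a limit uniformly in $\lambda$, it suffices to prove it along every
sequence $(n,\lambda)$ with $n\to\infty$. Passing to a subsequence, we may assume
that $c$, $\nu$ and $\Lambda$ have finite or infinite limits, and that the parity
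is fixed. The parameter $L$ tends to infinity after $n$.

\paragraph{Averaging.}
Call $I=[Z,Z']\subset[\Omega^{-1/3},z_*/4]$ a block if $2Z\le Z'\le4Z$. On a block,
\begin{equation}\label{avg}
\int_I|F|^{2\alpha}dX=\big(k_\alpha+O(\mu(Z)^{-1/3})\big)\int_Ir^{\alpha-1}d\sigma ,
\end{equation}
and the same holds with $G,|dP|,g$ in place of $F,dX,r$. Indeed, the error in
\eqref{F1} is $O(1/\mu)$. The phases in \eqref{F1} and \eqref{G1} have
$\log z$-derivatives
\[
\frac{\Omega z}{h^2(1+z^2)}\ge\mu,\qquad (h^2+b^2)\mu\ge\mu .
\]
These derivatives and the weights have bounded logarithmic derivatives in
$\log z$. The function $(2\cos^2t)^\alpha-k_\alpha$ has a bounded primitive, so
one integration by parts gives \eqref{avg}. The sum of $\mu^{-1/3}$ over disjoint
blocks is $O(1)$, since $\mu$ grows geometrically away from both ends.

For the regions not covered by blocks we use $F^2\lesssim r$ on $[0,z_*]$ and
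\eqref{G2}. From \eqref{tail} and \eqref{G3}, for orders above $1/2$,
\begin{equation}\label{out}
\int_{X_*}^\infty|F|^{2\alpha}dX\lesssim\frac{r_*^{\alpha-1}}{z_*},\qquad
\int_{P(\Omega^{-1/3})}^\infty|G|^{2\beta}dY\lesssim\Omega^{(\beta-2)/3}.
\end{equation}
Moreover $r\asymp1$ for $z\le1$, $z^{-2}\lesssim r\lesssim z^{-2}+c^3z$ for
$z\ge1$, and $1\lesssim g\lesssim z+1/z$ for all $z$.

\paragraph{Orders below $2$.}
The bounds \eqref{out} tend to zero. The integrals of $r^{\alpha-1}$ and
$g^{\beta-1}$ against $d\sigma$ converge uniformly in $c$. On $[1/L,L]$ we have
$\mu\to\infty$. Hence
\[
\XX_\alpha=2k_\alpha\int_0^\infty r^{\alpha-1}d\sigma+o(1),\qquad
\YY_\beta=2k_\beta\int_0^\infty g^{\beta-1}d\sigma+o(1),
\]
and the main terms are positive and continuous in $c\in[0,1]$. With $z=\tan t$ we
have $d\sigma=dt/\pi$ and
\[
\pi r=\frac{(1-b^2\sin^2t)^{3/2}}{\cos t},\qquad
\pi g=\frac{\sqrt{1-b^2\sin^2t}}{\sin t\,(1+b^2\cos2t)} .
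\]
This gives \eqref{Y1}, and Euler's integral for ${}_2F_1$ gives \eqref{X1}.

The functions $\log\XX_\alpha$ and $\log\YY_\alpha$ are convex in $\alpha$, and
their limits are differentiable on $(1/2,2)$. Their derivatives at $\alpha=1$,
which are $-\mathcal S[F^2]$ and $-\mathcal S[G^2]$, therefore converge. We have
$\partial_\alpha k_\alpha|_{\alpha=1}=1-\log2$ and
$1+b^2\cos2t=(2-c^2)\cos^2t+c^2\sin^2t$. Equations \eqref{SX} and \eqref{SY} now
follow from
\[
\frac2\pi\int_0^{\pi/2}\log(a_1^2\cos^2t+a_2^2\sin^2t)\,dt=2\log\frac{a_1+a_2}2
\qquad(a_1,a_2\ge0).
\]

\paragraph{Order $2$.}
Here $k_2=3/2$. In momentum, $g\,d\sigma=h\,dz/[\pi^2z(h^2+b^2)]$ gives weight
$O(1)$ to each block. It also gives weight $O(1)$ to $z\ge z_*/4$, because
$cz_*\gtrsim1$. Summing \eqref{avg} and using \eqref{out},
\[
\YY_2=\frac3{\pi^2}\int_{\Omega^{-1/3}}^\infty\frac{h\,dz}{z(h^2+b^2)}+O(1).
\]
The factor $h/(h^2+b^2)$ equals $(1+b^2)^{-1}+O(c^2z^2)$ for $z\le1/c$, and is
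$O(1/(cz))$ beyond. This proves \eqref{Y2}.

In position, $\pi^2r\,d\sigma=(c^3/z+O(z^{-3}))\,dz$ for $z\ge1$, and
$z_*^3\asymp n/c^2$. The region $z\ge L$, together with the tail, therefore
contributes to $\XX_2$ the amount
\[
\pi^{-2}c^3\log n+O\big(c^3\log(2L/c)+L^{-2}\big).
\]
The region $z\le L$ contributes an amount bounded in $n$, which tends to
$3/(4\pi)+O(L^{-3})$ if $c\to0$. Whether or not $c\to0$, we obtain \eqref{X2}.

\paragraph{Position, orders above $2$.}
Let $\mathcal E=c^{2\alpha-1}\Lambda^{(\alpha-2)/3}$, so that
$\mathcal E\asymp r_*^{\alpha-1}/z_*$. The region $z\le L$ contributes an amount
bounded in $n$. If $c\to0$, this amount tends to the first term of \eqref{X3} up to
$O(L^{1-2\alpha})$. Otherwise $\mathcal E\to\infty$, and both are negligible. For
$Z\le z_*$, the region $L\le z\le Z$ contributes
$O(L^{1-2\alpha}+(Z/z_*)^{\alpha-2}\mathcal E)$.

If $\Lambda$ is bounded, then $\mathcal E\to0$ and \eqref{out} finishes the proof.
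If $\Lambda\to\infty$, take for $Z$ the point $y=-L$, so that
$Z/z_*\asymp L^{-1/2}$. On $y\ge-L$ use \eqref{FAi} and $dX\sim\zeta\,dy/c$. The
exponential bound on $v$ justifies dominated convergence. The two turning points
contribute
\[
\frac{2\zeta}c\big(2^{2/3}c^2\Lambda^{1/3}\big)^\alpha\mathcal A_\alpha
=2^{(2\alpha+2)/3}\mathcal A_\alpha\,\mathcal E
\]
to leading order, which proves \eqref{X3}.

\section*{Appendix D: Proof of equations \eqref{Y3} and \eqref{Dinf}}

Let $\beta>2$. From \eqref{orbit} and \eqref{facts},
\begin{equation}\label{gb}
g\asymp(1-Y)^{-1/2}\ \ (\tfrac12\le Y<1),\qquad
g\lesssim\min\big(c^{-1},Y^{-1/2}\big)\ \ (0<Y\le\tfrac12).
\end{equation}
On $Y\ge1/2$, the bounds \eqref{G2}, \eqref{G3} and \eqref{gb} allow dominated
convergence in \eqref{GAi}. The last term of \eqref{G3} is negligible in
$L^{2\beta}$. The region $|Y|\ge1/2$ therefore gives
$2\mathcal A_\beta\kappa^{(1-2\beta)/3}\Omega^{(\beta-2)/3}(1+o(1))$, the first
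term of \eqref{Y3}. It remains to study
$\mathcal C=2\int_0^{1/2}|G|^{2\beta}dY$. Assume first that $c\to0$.

\paragraph{Bounded deformation parameter $\lambda$.}
Let $\nu\to\nu_0\in[1/2,\infty)$. Then $b\to1$, $\Omega\sim M$ and
$z_*\asymp\Omega$. Fix $q>0$, and put $Y=q/\Omega^2$ and $X=\Omega/t$. Equation
\eqref{FG} becomes
\[
\frac{G(q/\Omega^2)}{\sqrt\Omega}=\sqrt{\frac2\pi}\int_0^\infty\Omega F(\Omega/t)
\cos\Big(\frac qt-\frac{n\pi}2\Big)\frac{dt}{t^2}.
\]
For $L$ large, the part $t\ge L$ lies in $z\lesssim\Omega/L$, where $z\le z_*$ and
$P\ge2Y$. By (R) and \eqref{facts} it contributes $O(1/L)$.

For $t\le L$ we use the Mehler--Heine formula \cite[Theorem 8.1.1]{Szego} in the
form
\[
\frac{C_n^{(\lambda)}(\cos(t/M))}{C_n^{(\lambda)}(1)}\longrightarrow
\Gamma(\nu_0+1)(2/t)^{\nu_0}J_{\nu_0}(t).
\]
It follows by termwise passage to the limit in the hypergeometric series, so it is
locally uniform in $t$ and allows $\nu\to\nu_0$. Stirling's formula gives
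$N_nC_n^{(\lambda)}(1)\sim2^{-\nu}M^\lambda/\Gamma(\nu+1)$. Hence
$\Omega F(\Omega/t)\to t^{3/2}J_{\nu_0}(t)$. Also
$|C_n^{(\lambda)}|\le C_n^{(\lambda)}(1)$ on $[-1,1]$, so
$|\Omega F(\Omega/t)|\le Ct^{\lambda+1}$ with $C$ depending only on a bound for
$\lambda$. By dominated convergence, and then $L\to\infty$,
\[
\Omega^{-1/2}\,|G(q/\Omega^2)|\longrightarrow|\mathcal J_{\nu_0,j}(q)| .
\]
By \eqref{G2} and \eqref{gb} we have $G^2/\Omega\lesssim\min(1,q^{-1/2})$, whose
$\beta$-th power is integrable. Since $c\Omega\to\nu_0$, we conclude that
$c^{\beta-2}\mathcal C\to D_\beta(\nu_0,j)<\infty$. This limit is positive: by
\eqref{avg}, a block at $z\asymp\Omega/L$ with $L$ large already contributes
$\gtrsim(\Omega/L)^{\beta-2}$ to $\mathcal C$.

\paragraph{Unbounded $\lambda$.}
Let $\nu\to\infty$, still with $c\to0$. Then $\Lambda=\nu b^2\to\infty$. Put
$z=t/c$. The range $1/L\le t\le L$ eventually lies in the bulk, and on it
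\[
\mu\to\infty,\qquad cg\to\frac{t\sqrt{1+t^2}}{\pi(2+t^2)},\qquad
d\sigma\sim\frac{c\,dt}{\pi t^2}.
\]
On the rest of $Y\le1/2$ we have $z\ge1$ and $g\asymp\min(z,1/c)$. By \eqref{G2}
this part contributes $O(c^{2-\beta}(L^{2-\beta}+L^{-1}))$. So \eqref{avg} gives
$c^{\beta-2}\mathcal C\to D_\beta(\infty)$.

\paragraph{Completion of the proof.}
Take any sequence $\nu_i\to\nu_0\in[1/2,\infty]$ with $\nu_i>1/2$. By the first
case at fixed $\nu_i$, we can choose $n_i\ge i$ of parity $j$ so large that
$c<1/i$ and $|c^{\beta-2}\mathcal C-D_\beta(\nu_i,j)|<1/i$. Applying the two cases
to this diagonal sequence shows that $D_\beta(\nu_i,j)$ tends to the value at
$\nu_0$. This proves the continuity of $D_\beta$ and \eqref{Dinf}. It also shows
that $\mathcal C\sim D_\beta(\nu,j)c^{2-\beta}$ whenever $c\to0$.

If $c$ stays away from $0$, both $\mathcal C$ and $D_\beta(\nu,j)c^{2-\beta}$ are
bounded, while the first term of \eqref{Y3} diverges. So \eqref{Y3} holds in every
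case.

\section*{Appendix E: Proof of equations \eqref{weak} and \eqref{weakp}}

Fix $n$ and put $\xi=\sqrt{m_0\omega}\,x$. The normalized eigenfunction
$\psi^\varepsilon(\xi)$ is a positive multiple of
\[
\exp\bigg[-\frac{\varepsilon(\lambda+n+1)}2\int_0^{\xi^2}\frac{dt}{1+\varepsilon t}\bigg]
\sum_{l\le n/2}\frac{(-1)^l\varepsilon^{n-l}(\lambda)_{n-l}}{l!\,(n-2l)!}
(2\xi)^{n-2l}(1+\varepsilon\xi^2)^l .
\]
The product $\varepsilon\lambda=\varepsilon/2+\sqrt{1+\varepsilon^2/4}$ is smooth
in $\varepsilon\ge0$ and is at least $1$. For $0\le\varepsilon\le\varepsilon_0$,
each derivative in $(\varepsilon,\xi)$ of the expression above is thus bounded by
$(1+\varepsilon_0\xi^2)^{-1/(2\varepsilon_0)}$ times a polynomial whose degree does
not depend on $\varepsilon_0$. Take $\varepsilon_0$ small. Taylor's theorem then
gives
\[
\psi^\varepsilon=\psi_n+\varepsilon\chi_n+O(\varepsilon^2)
\quad\text{in the norm }\ \|(1+|\xi|)f\|_2+\|f'\|_2 ,
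\]
where $\chi_n$ is a polynomial times a Gaussian, and $\chi_n\perp\psi_n$ by
normalization. This norm controls the $L^1$ and $L^\infty$ norms of $f$ and of
$\hat f$.

Let $a=(\xi+\partial_\xi)/\sqrt2$ and
$\mathcal D=\xi\partial_\xi+\frac12=\frac12(a^2-a^{\dagger2})$. The term of order
$\varepsilon$ in $\hat H/\omega$ is $-\mathcal D^2-\frac14$, whose off-diagonal
part is $-\frac14(a^4+a^{\dagger4})$. Differentiating the eigenvalue equation at
$\varepsilon=0$ gives
\[
\chi_n=\tfrac1{16}(a^{\dagger4}-a^4)\psi_n .
\]
Only $\psi_{n\pm4}$ occur, and they have the same Fourier eigenvalue $(-i)^n$ as
$\psi_n$. The real function $i^n\hat\psi^\varepsilon$ therefore has the same
first-order expansion as $\psi^\varepsilon$, in every $L^{2\alpha}$ with
$\alpha>1/2$.

With $\mathcal N=\xi^2+\partial_\xi^2$ we have
$a^4-a^{\dagger4}=\mathcal D\mathcal N+\mathcal N\mathcal D$. Using
$\psi_n''=(\xi^2-2n-1)\psi_n$, we find
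\[
16\chi_n=\big[2(2n+1)\xi-4\xi^3\big]\psi_n'+\big[3(2n+1)-10\xi^2\big]\psi_n .
\]
The derivative of $|t|^{2\alpha}$ is H\"older continuous of exponent $2\alpha-1$
if $\alpha\le1$, and locally Lipschitz if $\alpha\ge1$. Consequently
\[
\int|\psi^\varepsilon|^{2\alpha}=\int|\psi_n|^{2\alpha}
+2\alpha\varepsilon\int|\psi_n|^{2\alpha-2}\psi_n\chi_n
+O\big(\varepsilon^{\min(2,2\alpha)}\big),
\]
and likewise for $\hat\psi^\varepsilon$. Finally, use
$2\alpha|\psi_n|^{2\alpha-2}\psi_n\psi_n'=(|\psi_n|^{2\alpha})'$ and integrate by
parts. The coefficient of $\varepsilon$ becomes
$d_{n,\alpha}\int|\psi_n|^{2\alpha}$. Returning to $x$ and $p$ gives \eqref{weak}
and \eqref{weakp}.

\end{document}
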